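# Exact recovery of optimal k-means clusterings from same-cluster queries, without margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose an oracle tells whether two points lie in the same cluster of a fixed optimal $k$-means clustering. Gamlath, Huang and Svensson showed that, for $n$ points in $\mathbb R^d$, $\tilde O(k^4d\,\epsilon^{-4}\log n)$ queries suffice to find a $(1+\epsilon)$-approximate, $(1-\epsilon)$-accurate clustering. We recover the optimal clustering *exactly*, in polynomial time, with $\tilde O(kd\log n+k^2d)$ queries and no assumption on the instance. We also prove a lower bound of $\Omega(kd\log(n/kd))$. In finite metrics, exact recovery needs $\Omega(n)$ queries. There we remove the factor $\log n$ from their bound and improve $\epsilon^{-4}$ to a nearly optimal $\epsilon^{-1}$.

## 1. Introduction

Let $P$ be a set of $n>k\ge2$ points in a metric space, and let $Q$ be the set of allowed centers. In the Euclidean case $Q=\mathbb R^d$. A partition $O_1,\dots,O_k$ of $P$ has cost $\sum_j\min_{q\in Q}\sum_{x\in O_j}\operatorname{dist}(x,q)^2$.

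An oracle fixes a partition of minimum cost $\mathrm{OPT}$, with labeling $f:P\to[k]$. A *same-cluster query* asks whether $f(x)=f(y)$. A *label query* returns $f(x)$. A clustering is *$\epsilon$-good* if it costs at most $(1+\epsilon)\mathrm{OPT}$ and, after renaming clusters, agrees with $f$ on at least $(1-\epsilon)n$ points.

### Previous results

Ashtiani, Kushagra and Ben-David [2] introduced the model and obtained exact recovery for clusters lying in well-separated balls. Ailon et al. [1] approximated the cost with $O(k^9/\epsilon^4)$ queries and no separation assumption, but gave no accuracy guarantee.

To our knowledge, the best bounds for $\epsilon$-good clustering without a quantitative margin are those of Gamlath, Huang and Svensson [8]. Their main theorem uses
$$O\big(k^2\log n\cdot m(\epsilon^4,\delta/(k\log n))\big)$$
queries, where $m(\eta,\delta)$ samples suffice to learn $f$ with error $\eta$ and failure probability $\delta$. Their learners assume *no boundary points*: every point has a unique nearest optimal center.

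Later work on exact recovery assumes a margin $\gamma$. Bressan et al. [5] use $O(k^2d^5(1+1/\gamma)^d\log(1+1/\gamma)\log n)$ label queries. If only a margin is assumed, exponential dependence on $d$ is necessary [4], unless stronger queries are allowed [6].

### New results

Throughout, $0<\delta\le1/2$.

**Theorem 1 (exact recovery).** Let $P\subset\mathbb R^d$ be arbitrary and let $N=kd\log n$. A randomized polynomial-time algorithm outputs exactly the oracle's clustering with probability at least $1-\delta$, using
$$O\big((N\log N+k^2d\log^2N)\log(1/\delta)\big)$$
same-cluster queries.

**Theorem 2 (general metrics).** Consider a family of $k$-means instances with a polynomial-time constant-factor approximation. Suppose a polynomial-time learner achieves error $\eta$, with failure probability $\delta$, from $m(\eta,\delta)$ labeled samples of any distribution on $P$. Put $\eta=c\,\epsilon\max(\epsilon,k^{-1/2})$ for a small constant $c>0$. Then an $\epsilon$-good clustering can be found in polynomial time, with probability at least $1-\delta$, using
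$$O\big(k\,m(\eta,\delta/2)+k(k^2+\log(1/\delta))/\eta\big)$$
same-cluster queries. For $k$-median the same holds with $\eta=c\epsilon$.

The abstract theorem of [8] needs a learner only for uniform distributions on subsets, with two further properties. Both learners constructed there work for all distributions, as Theorem 2 requires.

**Theorem 3 (lower bounds).** The following hold for both query types, for success probability $2/3$ and unlimited computation.

(a) If $d\ge2$ and $n\ge2kd$, exact recovery for at most $n$ points in $\mathbb R^d$ needs at least $\lfloor k/2\rfloor\lfloor d/2\rfloor\log_2\lfloor n/(kd)\rfloor-1$ queries.

(b) For all integers $b\ge96$ and $s\ge1$, there is a finite metric instance with $k=2$, $n=sb+2$, $|Q|=2b^s$ and no boundary points, on which accuracy $1-\epsilon$ with $\epsilon=1/(8b)$ needs $\Omega(n)=\Omega\big(\frac{\log|Q|}{\epsilon\log(1/\epsilon)}\big)$ queries.

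For constant $\delta$, the same-cluster query bounds compare as follows. Here $\tilde O(F)$ means $O(F\operatorname{polylog}F)$.

| Setting | Bound of [8] | This paper |
|---|---|---|
| $\mathbb R^d$ | $\tilde O(k^4d\log n/\epsilon^4)$ | $\tilde O(kd\log n+k^2d)$, with $\epsilon=0$ |
| $\mathbb R^d$, independent of $n$ | $\tilde O((k^9+k^4d)/\epsilon^4)$ | $O(k^{2.5}(k+d)/\epsilon)$ |
| Finite metrics, no boundary points | $\tilde O(k^4\log\lvert Q\rvert\log n/\epsilon^4)$ | $O(k^{3.5}\log\lvert Q\rvert/\epsilon)$ |

For $d\ge2$ and $n\ge(kd)^2$, the first term of Theorem 1 is optimal up to the factor $\log N$. We do not know whether the term $k^2d$ is necessary.

Theorem 2 answers the question in [8] of whether the dependence on $n$ can be removed in finite metrics. For Euclidean $k$-means, Theorem 1 also answers their question of whether an accurate output can assign every point to its nearest center.

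### Approach

Optimality itself can replace a margin. If many points lay near a cluster boundary, randomly moving one center would lower the cost.

We use this in a Lloyd-type iteration. We predict labels from the current centers, query a sample of the uncertain predictions, and correct the centroids without bias. Optimality also bounds the variance of the correction in terms of the current error, so the error falls geometrically.

The algorithm draws on localized active learning [3], sensitivity sampling [7, 11], and the swap arguments of local search [9].

### Conventions

We write $A\lesssim B$ for $A=O(B)$, and $y_+=\max(y,0)$. Running times refer to rational inputs, with arithmetic and square roots at unit cost.

Keeping one representative of each cluster found so far simulates a label query with $k$ same-cluster queries. We give each new cluster a uniformly random unused name. This is equivalent to permuting the names at random in advance, so we treat the answers as values of $f$.

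We use three known results.

* Metric and Euclidean $k$-means have polynomial-time constant-factor approximations [9, 13].
* Convex quadratic programs are solvable in polynomial time [10].
* Independent mean-zero Euclidean vectors with $|X_t|\le b$ and $\sum\mathbb E|X_t|^2\le V$ satisfy Bernstein's inequality $\Pr[|\sum X_t|\ge u]\le2\exp(-u^2/(2V+2bu))$ [12].

Both algorithms start from a constant-factor approximate solution with $k'\le k$ nonempty cells. Let $C(x)$ be the cell of $x$, let $D(x)$ be the distance from $x$ to that cell's center, and let $\Phi=\sum_xD(x)^2$. Thus $\mathrm{OPT}\le\Phi\lesssim\mathrm{OPT}$.

## 2. Consequences of optimality

Sections 2–5 concern $\mathbb R^d$. We may assume $d<n$, since otherwise $kd$ queries label every point. It is convenient to rescale $N$ and set
$$N=100kd\lceil\log_2n\rceil,\qquad L=\log_2N.$$

Since $n>k$, we have $\mathrm{OPT}>0$ and every $O_j$ is nonempty. Let $O_j$ have size $n_j$ and centroid $\mu_j$. Write $r_{xj}=|x-\mu_j|$ and $r_x=r_{x,f(x)}=\min_jr_{xj}$. Define the *margins*
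$$\lambda_{xj}=r_{xj}^2-r_x^2\quad(j\ne f(x)),\qquad \lambda_{x,f(x)}=\min_{j\ne f(x)}\lambda_{xj},$$
and put
$$a_{xj}=r_x/\sqrt{n_j},\qquad \Gamma=\min_{i\ne j}n_j|\mu_i-\mu_j|^2.$$
For a $k$-tuple $e$ of vectors, let $\|e\|^2=\sum_jn_j|e_j|^2$.

**Lemma 4.** For any centers $c=(c_1,\dots,c_k)$, the losses $\ell_x(c)=|x-c_{f(x)}|^2-\min_j|x-c_j|^2\ge0$ satisfy $\sum_x\ell_x(c)\le\|c-\mu\|^2$.

*Proof.* We have $\sum_x|x-c_{f(x)}|^2=\mathrm{OPT}+\|c-\mu\|^2$ and $\sum_x\min_j|x-c_j|^2\ge\mathrm{OPT}$. ∎

Applying this with only $\mu_j$ moved, by a vector $w$, gives
$$\sum_{x\notin O_j}\big(2\langle x-\mu_j,w\rangle-|w|^2-\lambda_{xj}\big)_+\le n_j|w|^2,\tag{1}$$
$$\sum_{x\in O_j}\big(2\langle \mu_j-x,w\rangle+|w|^2-\lambda_{xj}\big)_+\le n_j|w|^2.\tag{2}$$
For $w\sim\mathcal N(0,\sigma^2I_d)$ we have $\mathbb E(2\langle v,w\rangle)_+=\sqrt{2/\pi}\,\sigma|v|$. Hence, for $\lambda\ge0$,
$$\mathbb E\big(2\langle v,w\rangle-|w|^2-\lambda\big)_+\ge\tfrac34\sigma|v|-d\sigma^2-\lambda.\tag{3}$$

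**Lemma 5.**

(a) For every $z\in\mathbb R^d$, $\sum_x(r_x^2-|x-z|^2)_+\le\Gamma$. In particular $r_x^2\le\Gamma$ for all $x$, and $\Gamma>0$.

(b) For $u>0$, $\sum_{x:r_x\ge u}r_x\le8kd\,\Gamma/u$. Moreover $\mathrm{OPT}\le N\Gamma$.

(c) For every $j$ and $0<\tau\le1/4$, at most $8k\tau n_j$ points $x\notin O_j$ have $n_j\lambda_{xj}\le\tau\Gamma$. In particular, every margin exceeds $\Gamma/(9n^3)$.

*Proof.* (a) Let $(i,j)$ attain $\Gamma$. Deleting $\mu_j$ raises the cost by at most $\Gamma$, because $O_j$ can use $\mu_i$. Every point is still at distance at least $r_x$ from the remaining centers, so adding $z$ then saves at least the stated sum. The resulting cost is at least $\mathrm{OPT}$.

(b) Fix $i$, and let $F=\{x\in O_i:r_x\ge u\}$ and $\Sigma=\sum_Fr_x\ge u|F|$. Apply (a) with $z=\mu_i+w$, and use (3) with $\sigma=u/(3d)$:
$$\Gamma\ge\tfrac34\sigma\Sigma-|F|d\sigma^2\ge\frac{5u\Sigma}{36d}.$$
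Summing over $i$ proves the first claim. It follows that at most $8kd\Gamma/u^2$ points have $r_x\ge u$. So the $t$-th largest $r_x^2$ is at most $8kd\Gamma/t$, and summing over $t$ bounds $\mathrm{OPT}$.

(c) Fix $i\ne j$, put $s=|\mu_i-\mu_j|$, and use (1) with $w=2\tau(\mu_i-\mu_j)$. For $x\in O_i$ we have $2\langle x-\mu_j,\mu_i-\mu_j\rangle=\lambda_{xj}+s^2$, so its summand is $(1-2\tau)(2\tau s^2-\lambda_{xj})_+$. This is at least $\tau s^2/2$ when $\lambda_{xj}\le\tau\Gamma/n_j\le\tau s^2$. The right side of (1) is $4\tau^2s^2n_j$, so $O_i$ contains at most $8\tau n_j$ such points. For the last claim take $\tau=1/(9kn)$. ∎

The next lemma says that the cluster boundaries carry little weight at every scale.

**Lemma 6.** For $j\in[k]$ and $t>0$, let $E=\{x:\lambda_{xj}\le t\,a_{xj}\}$. Then $\sum_Ea_{xj}\lesssim kdt$. If $t^2\le\Gamma/(k^3d)$, then $\sum_Ea_{xj}\lesssim dt$.

*Proof.* Let $F\subseteq E$ be disjoint from $O_j$ or contained in $O_j$. Average (1) or (2), respectively, over a Gaussian $w$ with $\sigma=3t/\sqrt{n_j}$. By (3) and $r_{xj}\ge r_x$, each $x\in F$ contributes at least $ta_{xj}-d\sigma^2$. Therefore
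$$\sum_Fa_{xj}\le9dt\,(1+|F|/n_j).\tag{4}$$
In particular, $E\cap O_j$ contributes at most $18dt$.

For $\tau\le1/4$, split $E\setminus O_j$ into the set $E_1$ where $n_j\lambda_{xj}\le\tau\Gamma$ and the rest $E_2$. By Lemma 5(c), $|E_1|\le8k\tau n_j$. Every $x\in E_2$ has $r_x\ge u:=\tau\Gamma/(t\sqrt{n_j})$.

For the first claim take $\tau=1/4$. Then (4) bounds the contribution of $E_1$ by $O(kdt)$, and Lemma 5(b) bounds that of $E_2$ by $32kdt$.

For the second take $\tau=1/(4k)$. Then $|E_1|\le2n_j$ and $|E_2|\le8kd\Gamma/u^2\le128n_j$. Apply (4) to both sets. ∎

Next we bound the margins that inaccurate centers can destroy. Given centers $c$, write $e=c-\mu$ and $\hat r_{xj}=|x-c_j|$. Define
$$B_x=\{j\ne f(x):\hat r_{xj}^2-\hat r_{x,f(x)}^2\le\lambda_{xj}/2\},\qquad\beta_x=\max_{j\in B_x}\lambda_{xj},$$
with $\beta_x=0$ if $B_x$ is empty.

**Lemma 7.** Suppose $n_j|e_j|^2\le\Gamma/512$ for all $j$. Then $\sum_x\sum_{j\in B_x}\lambda_{xj}\lesssim k\|e\|^2$. If also $k\|e\|^2\le\Gamma$, then $\sum_x\beta_x\lesssim\|e\|^2$.

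*Proof.* Let $I_j=\{x\notin O_j:r_{xj}^2-\hat r_{xj}^2\ge\lambda_{xj}/4\}$. Let $v_x=\hat r_{x,f(x)}^2-r_x^2$ if this quantity is at least $\lambda_{x,f(x)}/4$, and let $v_x=0$ otherwise. If $j\in B_x$, then $x\in I_j$ or $\lambda_{xj}\le4v_x$. Both claims therefore follow from
$$\sum_{x\in O_j}v_x\le25n_j|e_j|^2,\qquad \sum_{x\in I_j}\lambda_{xj}\lesssim n_j|e_j|^2\Big(1+\frac{kn_j|e_j|^2}{\Gamma}\Big).$$

For the first inequality, use (2) with $w=5e_j$. A point with $v_x>0$ contributes at least $5v_x-\lambda_{xj}\ge v_x$.

For the second, we may assume $e_j\ne0$. Points of $I_j$ satisfy $2\langle x-\mu_j,e_j\rangle\ge\lambda_{xj}/4$. Thus (1) with $w=8e_j$ gives
$$\sum_{x\in I_j}(\lambda_{xj}-64|e_j|^2)_+\le64n_j|e_j|^2.$$
So the margins above $128|e_j|^2$ sum to at most $128n_j|e_j|^2$. By Lemma 5(c) with $\tau=128n_j|e_j|^2/\Gamma$, at most $8k\tau n_j$ points remain, and each contributes at most $128|e_j|^2$. ∎

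## 3. Initialization

We first show that labeling a sample is cheap, by the classical leave-one-out argument for support vectors.

**Lemma 8.** For any distribution on $P$, the labels of $M\ge2$ independent samples can be found in polynomial time with $M+O(k^2d\log M)$ expected same-cluster queries.

*Proof.* For a labeled sample $S$, let $W(S)\in(\mathbb R^{d+1})^k$ be the minimum-norm solution of
$$\langle W_{f(x)}-W_j,(x,1)\rangle\ge1\qquad(x\in S,\ j\ne f(x)).$$
All margins are positive, so a large multiple of $W_j=(2\mu_j,-|\mu_j|^2)$ is feasible. By the KKT conditions and Carathéodory's theorem, $W(S)$ is a nonnegative combination of at most $k(d+1)$ active constraint normals. Hence at most $k(d+1)$ samples change $W(S)$ when deleted.

Let $S_t$ consist of the first $t$ samples. Predict the label of the $t$-th sample $x$ as $\arg\max_j\langle W_j(S_{t-1}),(x,1)\rangle$. A wrong prediction implies $W(S_{t-1})\ne W(S_t)$. By exchangeability,
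$$\Pr[\text{prediction }t\text{ is wrong}]\le k(d+1)/t.\tag{5}$$
Test the predicted cluster's representative first, and the others only if necessary. One query suffices unless the prediction is wrong or the cluster is new, and $k$ queries always suffice. Summing (5) proves the lemma. ∎

**Lemma 9.** Let $\zeta=10^{-3}$. With $O(N\log k+k^2dL)$ expected queries we can, with probability at least $0.95$, find a representative of every cluster, numbers $\nu_j$ and points $c_j^0$ such that
$$|\nu_j-n_j|\le\zeta n_j,\qquad|c_j^0-\mu_j|\le\zeta\sqrt{\Gamma/n_j}\qquad\text{for all }j.\tag{6}$$

*Proof.* Let $\Delta(x)$ be the average of $D^2$ over $C(x)$. Use the distribution
$$p(x)=\frac13\Big(\frac{D(x)^2+\Delta(x)}{\Phi}+\frac1{k'|C(x)|}\Big).$$
Let $Y$ be any nonempty finite set of centers. Put $t=\operatorname{dist}(x,Y)$, and let $G$ be the cost saved by adding $x$ to $Y$. We claim that
$$t^2/p(x)\lesssim\Phi+kG.\tag{7}$$
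This is immediate if $t^2\le48(D(x)^2+\Delta(x))$. Otherwise, at least half of $C(x)$ lies within distance $D(x)+\sqrt{2\Delta(x)}<t/4$ of $x$. Each of these points saves at least $t^2/2$. So $G\ge|C(x)|t^2/4$, which gives (7).

Let $x\in O_j$. Apply (7) to $Y=\{\mu_1,\dots,\mu_k\}$. Lemma 5 gives $G\le\Gamma$ and $\Phi\lesssim N\Gamma$, so
$$r_x^2/p(x)\lesssim N\Gamma.$$
Next apply (7) to $Y=\{\mu_i:i\ne j\}$, and put $s=\min_{i\ne j}|\mu_i-\mu_j|$. Here $t\ge s/2$. The cost of $Y$ is at most $\mathrm{OPT}+n_js^2$, so $G\le n_js^2$. Since $s^2\ge\Gamma/n_j$, we get
$$1/p(x)\lesssim Nn_j.$$

Draw $M=O(N\log k)$ samples $x_t$ from $p$ and label them by Lemma 8. For fixed $j$, put $Z_t=\mathbf 1[x_t\in O_j]/p(x_t)$ and
$$\nu_j=\frac1M\sum_tZ_t,\qquad c_j^0=\frac1{M\nu_j}\sum_tZ_tx_t.$$
The variables $Z_t/n_j-1$ and $Z_t(x_t-\mu_j)/\sqrt{\Gamma n_j}$ have mean zero. By the two bounds above, they have norm $O(N)$ and second moment $O(N)$. For a large enough constant in $M$, Bernstein's inequality shows that both averages have norm at most $\zeta/2$, except with probability $1/(20k)$. This implies (6) for $j$, and $\nu_j>0$ supplies a representative. Take a union bound over $j$. ∎

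Assume (6) from now on. The algorithm computes
$$\gamma=\min_{i\ne j}\nu_j|c_i^0-c_j^0|^2.$$
Both $\sqrt{\Gamma/n_i}$ and $\sqrt{\Gamma/n_j}$ are at most $|\mu_i-\mu_j|$, so $0.99\Gamma\le\gamma\le1.01\Gamma$. Let $K_j$ be the ball of radius $2\zeta\sqrt{\gamma/\nu_j}$ about $c_j^0$. It contains $\mu_j$.

## 4. One round of refinement

A round receives centers $c_j\in K_j$ and a scale $\rho>0$. It is *fine* if $\rho\le\sqrt\gamma/N^7$ and *coarse* otherwise. Set $\kappa=1$ in fine rounds and $\kappa=k$ in coarse rounds. Let $C_0$ be a large absolute constant, and put
$$\theta=\frac{\rho}{\sqrt{kdL}},\qquad\omega_j=\frac{\min(2N\rho,\,4\zeta\sqrt\gamma)}{\sqrt{\nu_j}},\qquad\hat a_{xj}=\frac{\hat r_{xj}}{\sqrt{\nu_j}}.$$
The round computes estimates $\hat y_{xj}$ of $y_{xj}=\mathbf 1[f(x)=j]$ and updates the centers.

1. **Plausible labels.** Let $A_x=\{j:\hat r_{xj}-\omega_j\le\min_l(\hat r_{xl}+\omega_l)\}$. Call $(x,j)$ *live* if $j\in A_x$ and $|A_x|\ge2$. For all other pairs set $\hat y_{xj}=\mathbf 1[j\in A_x]$.

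2. **Prediction.** For a live pair, let $J_{xj}=\{j\}$ in a coarse round and $J_{xj}=\{l\in A_x:\hat r_{xl}\le\hat r_{xj}\}$ in a fine round. Define
$$g_{xj}=\hat r_{xj}^2-\min_{l\in A_x\setminus\{j\}}\hat r_{xl}^2,\qquad T_{xj}=\theta\Big(\sum_{l\in J_{xj}}\hat a_{xl}^2\Big)^{1/2},\qquad h_{xj}=|g_{xj}|+T_{xj}.$$
The prediction is $b_{xj}=\mathbf 1[g_{xj}<-T_{xj}]$.

3. **Correction.** Select each live pair independently with probability $q_{xj}=\min(1,C_0\hat a_{xj}^2/h_{xj})$. For a selected pair, one query against the representative of $O_j$ reveals $y_{xj}$, and we set $\hat y_{xj}=b_{xj}+(y_{xj}-b_{xj})/q_{xj}$. For an unselected live pair set $\hat y_{xj}=b_{xj}$.

4. **Update.** Let $c_j'$ be the projection onto $K_j$ of $c_j+\nu_j^{-1}\sum_x\hat y_{xj}(x-c_j)$.

**Proposition 10.** If $e=c-\mu$ satisfies $\|e\|\le N\rho$, then
$$\mathbb E\|c'-\mu\|^2\le\tfrac18(\|e\|^2+\rho^2),$$
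and the expected number of queries is $O\big(\kappa kdL\,(1+\|e\|^2/\rho^2)\big)$.

*Proof.* **Step 1: live pairs.** The hypotheses give
$$|e_j|\le\omega_j\le\min(2.1N\rho,\ 0.005\sqrt\Gamma)/\sqrt{n_j}.$$
Hence $f(x)\in A_x$, and $\hat y_{xj}=y_{xj}$ on pairs that are not live. Lemma 7 applies. Its second conclusion applies in fine rounds, since there $kN^2\rho^2\le\Gamma$. In either case $\sum_x\beta_x\lesssim\kappa\|e\|^2$.

Let $i=f(x)$ and $j\in A_x\setminus\{i\}$. Then
$$r_{xj}-r_x\le2(\omega_i+\omega_j),\qquad\omega_i+\omega_j\le0.01|\mu_i-\mu_j|\le0.01(r_x+r_{xj}).$$
Thus $r_{xj}\le1.05r_x$ and $\omega_i+\omega_j\le0.021r_x$. Write $a_x^*=\max_{l\in A_x}a_{xl}$. Using $\lambda_{xi}\le\lambda_{xj}=(r_{xj}-r_x)(r_{xj}+r_x)$, we conclude that every live pair satisfies
$$0<\tfrac12a_{xj}\le\hat a_{xj}\le2a_{xj},\qquad\lambda_{xj}\le20N\rho\,a_x^*.\tag{8}$$

**Step 2: ideal sampling weights.** For live pairs put
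$$s_{xj}=\frac{a_{xj}^2}{\lambda_{xj}+\theta a_{xj}}.$$
We show that
$$\sum_{\text{live}}s_{xj}\lesssim\kappa kdL.\tag{9}$$

Note that $\rho/N\le\theta\le\rho$. Call a live pair *minor* if $a_{xj}<a_x^*/N^3$. Since $s_{xj}\le a_{xj}/\theta$, the minor pairs at $x$ contribute at most $a_x^*/(N\rho)$ in total. By (8), a pair attaining $a_x^*$ contributes at least $a_x^*/(21N\rho)$. So it suffices to bound the pairs that are not minor.

For these, $\theta+\lambda_{xj}/a_{xj}$ lies in $[\theta,21N^4\rho]$. Cover this interval by $O(L)$ intervals $(t/2,t]$ with $t\le42N^4\rho$. Within one interval, $s_{xj}\le2a_{xj}/t$ and $\lambda_{xj}\le ta_{xj}$. In a fine round we also have $t^2\le42^2\gamma/N^6\le\Gamma/(k^3d)$. By Lemma 6, each interval contributes $O(\kappa d)$ for each $j$. This proves (9).

We also need the following inequality, for $|A_x|\ge2$ and nonempty $B\subseteq A_x$:
$$\theta\Big(\sum_{j\in B}a_{xj}^2\Big)^{1/2}\le\theta^2\sum_{j\in B}s_{xj}+\max_{j\in B}\lambda_{xj}.\tag{10}$$
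Call the left side $u$, and the two terms on the right $\alpha$ and $\beta$. The definition of $s_{xj}$ gives $u^2\le\alpha(\beta+u)$. If $u>\alpha$, this implies $u^2\le u(\beta+\alpha)$. So (10) holds.

**Step 3: the number of queries.** We bound $\sum_{\text{live}}\hat a_{xj}^2/h_{xj}$. Fix $x$ with $|A_x|\ge2$, and let $i=f(x)$.

If $j\notin B_x\cup\{i\}$, then $g_{xj}\ge\hat r_{xj}^2-\hat r_{xi}^2\ge\lambda_{xj}/2$, so the term is $O(s_{xj})$.

Now take $j=i$. If $B_x$ is empty, then $-g_{xi}\ge\lambda_{xi}/2$ and the term is $O(s_{xi})$. Otherwise $\lambda_{xi}\le\beta_x$, and (10) with $B=\{i\}$ bounds the term by
$$O(a_{xi}/\theta)=O(s_{xi}+\beta_x/\theta^2).$$

It remains to treat $B=B_x\cap A_x$. In a coarse round, (10) for singletons bounds each term by $O(s_{xj}+\lambda_{xj}/\theta^2)$. In a fine round, order $B$ by increasing $\hat r_{xj}$ and use the standard inequality $\sum_lz_l/\sqrt{z_1+\dots+z_l}\le2\sqrt{\sum_lz_l}$ for positive $z_l$. Together with (10), it gives
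$$\sum_{j\in B}\frac{\hat a_{xj}^2}{T_{xj}}\le\frac2\theta\Big(\sum_{j\in B}\hat a_{xj}^2\Big)^{1/2}\lesssim\sum_{j\in B}s_{xj}+\frac{\beta_x}{\theta^2}.$$

Sum over $x$ using (9) and Lemma 7. The total is $O(\kappa kdL+\kappa\|e\|^2/\theta^2)$, which is the claimed query bound.

**Step 4: the error.** The $\hat y_{xj}$ are independent and unbiased. Before projection, the new center $j$ therefore has mean $\mu_j+(1-n_j/\nu_j)e_j$. Projection cannot increase its distance to $\mu_j\in K_j$.

Call a live pair *wrong* if $b_{xj}\ne y_{xj}$. Only wrong pairs have nonzero variance, and for them $\operatorname{Var}\hat y_{xj}=1/q_{xj}-1\le h_{xj}/(C_0\hat a_{xj}^2)$. Hence
$$\mathbb E\|c'-\mu\|^2\le4\zeta^2\|e\|^2+\frac2{C_0}\sum_{\text{wrong}}h_{xj}.$$
It suffices to show that the last sum is $O(\|e\|^2+\rho^2)$, with a constant independent of $C_0$.

*False positives.* Suppose $b_{xj}=1$ and $j\ne f(x)$. Then $c_j$ is the unique nearest center to $x$ among those in $A_x$, and $h_{xj}\le2|g_{xj}|\le2\ell_x(c)$. By Lemma 4, these pairs contribute at most $2\|e\|^2$.

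*False negatives.* Let $F$ be the set of points $x$ for which $(x,i)$ is wrong, where $i=f(x)$. For $x\in F$ we have $-T_{xi}\le g_{xi}\le\ell_x(c)$. Thus
$$h_{xi}\le\ell_x(c)+2\theta\hat a_{xi}+2\theta\Big(\sum_{j\in J_{xi}\setminus\{i\}}\hat a_{xj}^2\Big)^{1/2}.$$
The first terms sum to at most $\|e\|^2$. The third terms vanish in coarse rounds. In fine rounds $J_{xi}\setminus\{i\}\subseteq B_x\cap A_x$, so by (9), (10) and Lemma 7 they sum to $O(\theta^2kdL+\|e\|^2)=O(\rho^2+\|e\|^2)$.

For the second terms, note that $g_{xi}\ge-\theta\hat a_{xi}$ on $F$, because $g_{xi}<0$ forces $J_{xi}=\{i\}$. Perturb the centers independently: let $\xi_j=0$ with probability $1/2$, and let $\xi_j\sim\mathcal N(0,\theta^2I_d/\nu_j)$ otherwise.

Fix $x\in F$, and let $l$ attain the minimum defining $g_{xi}$. With probability at least $\frac14\Pr[\mathcal N(0,1)\ge1]>\frac1{26}$, we have both $\xi_l=0$ and $\langle c_i-x,\xi_i\rangle\ge\theta\hat a_{xi}$. In that event
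$$\ell_x(c+\xi)\ge g_{xi}+2\theta\hat a_{xi}\ge\theta\hat a_{xi}.$$
Lemma 4 now gives
$$\frac1{26}\sum_{x\in F}\theta\hat a_{x,f(x)}\le\mathbb E\|e+\xi\|^2\le\|e\|^2+kd\theta^2\le\|e\|^2+\rho^2.$$
Taking $C_0$ large enough completes the proof. ∎

## 5. Proof of Theorem 1

Run Lemma 9. Put $\rho_t=2^{-t}\sqrt{k\gamma}$, and let $R$ be the least integer with $N\rho_R\le\sqrt\gamma/(100n^3)$. For $t=0,\dots,R-1$, obtain $c^{t+1}$ from $c^t$ by a round at scale $\rho_t$. Assign each point to its nearest center in $c^R$. If any step is undefined, abort.

Since $N\le100n^3$, we have $R\le15+7\log_2n<N$. Only $O(L)$ rounds are coarse. The running time is polynomial.

**Convergence.** Condition on an initialization satisfying (6), so that $\|c^0-\mu\|\le\rho_0$. Let $V_t$ be the event that $\|c^s-\mu\|\le N\rho_s$ for all $s<t$. Proposition 10 and induction give
$$\mathbb E\big[\mathbf 1_{V_t}\|c^t-\mu\|^2\big]\le\rho_t^2.\tag{11}$$
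By Markov's inequality, $\Pr[V_t\setminus V_{t+1}]\le N^{-2}$. Hence $\Pr[V_{R+1}]\ge1-(R+1)/N^2\ge0.99$.

**Exactness.** On $V_{R+1}$, every $c_j^R$ is within $\sqrt\Gamma/(99n^3)$ of $\mu_j$. Suppose $x$ is assigned to some $j\ne f(x)$. Then $r_{xj}-r_x\le2\sqrt\Gamma/(99n^3)$. Since $r_x\le\sqrt\Gamma$, this gives $\lambda_{xj}\le6\Gamma/(99n^3)$, contradicting Lemma 5(c). So the output is exactly the oracle's clustering.

**Queries.** Count the queries of the initialization, and count those of round $t$ when (6) and $V_{t+1}$ hold. By Lemma 9, Proposition 10 and (11), the expectation of this count is
$$O\big(N\log k+k^2dL+L\cdot k^2dL+R\cdot kdL\big)=O(NL+k^2dL^2).$$
Abort any run that would exceed 20 times this bound. By Markov's inequality, a run succeeds with probability at least $1-0.05-0.01-0.05>3/4$. Perform $O(\log(1/\delta))$ independent runs and return the most frequent partition. ∎

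## 6. Proof of Theorem 2

We replace the $O(k\log n)$ separate learning problems of [8] by a single one under a weighted distribution. Let $o_j$ be the optimal centers, and put $r_x=\operatorname{dist}(x,o_{f(x)})=\min_j\operatorname{dist}(x,o_j)$. Use
$$p(x)=\frac13\Big(\frac1n+\frac{D(x)^2}\Phi+\frac1{k'|C(x)|}\Big).$$
If $\Phi=0$, replace the middle term by $1/n$. The cost bound then follows at once from (12) below.

**Algorithm.** Label
$$M=m(\eta,\delta/2)+\lceil2(k^2\ln4+\ln(2/\delta))/\eta\rceil$$
samples from $p$ and learn a hypothesis $h$. In each cell, also label a point minimizing $D$, called the cell's anchor. This takes at most $k(M+k)$ same-cluster queries.

Give $x$ the label $h(x)$ if some sample $y\in C(x)$ has $D(y)\le D(x)$ and $f(y)=h(x)$. Otherwise give $x$ its anchor's label.

**Accuracy.** Sort each intersection of a cell with an optimal cluster by increasing $D$. This gives at most $k^2$ lists. Let $U$ be the union of their maximal unsampled prefixes.

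Suppose $p(U)>\eta$. Measure mass in units of $\eta/(2k^2)$ and round each prefix's mass down. We obtain nonnegative integers $u_l$, which we may decrease to have sum $k^2$, such that the shortest prefix of list $l$ with at least $u_l$ units is unsampled. There are at most $4^{k^2}$ such integer vectors, and each specifies a fixed set of mass at least $\eta/2$. Therefore
$$\Pr[p(U)>\eta]\le4^{k^2}e^{-M\eta/2}\le\delta/2.$$

Every $x\notin U$ with $h(x)=f(x)$ is labeled correctly. So with probability at least $1-\delta$, the set $B$ of mislabeled points has $p(B)\le2\eta$. In that event $|B|\le6\eta n$ and $\sum_BD(x)^2\le6\eta\Phi$.

**Cost.** Every $x$ receives the true label of some $y$ with $\operatorname{dist}(x,y)\le2D(x)$. As in [8],
$$\operatorname{dist}(x,o_{f(y)})\le\operatorname{dist}(x,y)+\operatorname{dist}(y,o_{f(x)})\le r_x+4D(x).\tag{12}$$
The excess cost is thus at most $8\sum_Br_xD(x)+96\eta\Phi$. We bound the sum in two ways.

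First, Cauchy–Schwarz gives $\sum_Br_xD(x)\le\sqrt{6\eta}\,\Phi$.

Second, let $t(x)$ be the distance from the center of $C(x)$ to the nearest optimal center. Then $r_x\le D(x)+t(x)$, and
$$|C(x)|\,t(x)^2\le\sum_{y\in C(x)}(D(y)+r_y)^2\le4\Phi.$$
By the AM–GM inequality,
$$D(x)t(x)\le2D(x)\sqrt{\Phi/|C(x)|}\le3\sqrt k\,\Phi\,p(x).$$
Hence $\sum_Br_xD(x)\le6(1+\sqrt k)\eta\Phi$.

The excess cost is therefore $O(\min(\sqrt\eta,\sqrt k\,\eta))\,\mathrm{OPT}$, which is at most $\epsilon\,\mathrm{OPT}$ for small $c$.

For $k$-median, replace $D^2$ by $D$ in $\Phi$ and $p$. By (12), the excess is at most $4\sum_BD(x)\le24\eta\Phi$. ∎

**The bounds in the table.** In $\mathbb R^d$, (5) and Markov's inequality give $m(\eta,\delta)=O(kd/(\eta\delta))$.

In a finite metric without boundary points, use the all-pairs learner of [8]. For each pair of labels, find two centers in $Q$ whose distance comparison separates the samples with those labels. Predict the label that wins all its comparisons, if there is one. This hypothesis is consistent with the sample and belongs to a class of size at most $|Q|^{k^2}$. A union bound gives $m(\eta,\delta)=O((k^2\log|Q|+\log(1/\delta))/\eta)$.

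In both cases, substitute $1/\eta=O(\sqrt k/\epsilon)$.

## 7. Proof of Theorem 3

**(a)** Put $b=\lfloor d/2\rfloor$ and $m=\lfloor n/(kd)\rfloor\ge2$. Let $X$ be the union of $b$ regular $2m$-gons, inscribed in the unit circles of mutually orthogonal planes.

Among sets of $j$ vertices of one polygon, consecutive vertices have the longest sum. Indeed, the $j$ largest projections on any direction can be taken to be consecutive. That sum has length $\sin(\frac{\pi j}{2m})/\sin(\frac{\pi}{2m})$.

Let a nonempty $S\subseteq X$ contain a fraction $p_l$ of polygon $l$, and put $p=|S|/|X|$. The inequality $|\cos\pi t|\ge|1-2t|$ on $[0,1]$ gives $\sin^2\pi t\le4t(1-t)$. By orthogonality and concavity,
$$\Big|\sum_{x\in S}x\Big|^2\le\frac{\sum_l\sin^2(\pi p_l)}{\sin^2(\frac\pi{2m})}\le\frac{4b\,p(1-p)}{\sin^2(\frac\pi{2m})}.$$
So the cost of $S$ as a cluster is
$$|S|-\frac{|\sum_{x\in S}x|^2}{|S|}\ge|S|-G(1-p),\qquad\text{where } G=\frac2{m\sin^2(\frac\pi{2m})}.$$
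A partition of $X$ into $s$ nonempty parts therefore costs at least $|X|-(s-1)G$. Equality holds for $s=1$. It also holds for $s=2$ whenever every polygon is split into two arcs of $m$ vertices. There are $(2m)^b/2\ge m^b$ such bipartitions.

Take $g=\lceil k/2\rceil$ translates of $X$, far enough apart that no optimal cluster meets two of them. They contain at most $n$ points. Every $k$-clustering costs at least $g|X|-(k-g)G$. This value is attained by splitting each of the first $\lfloor k/2\rfloor$ copies in any of the ways above. We obtain at least $m^{b\lfloor k/2\rfloor}$ optimal partitions.

Name the clusters of copy $i$ using $2i-1$ and $2i$. Then each query of either type has at most two possible answers, so a deterministic algorithm with $q$ queries has at most $2^q$ outputs. Against a uniformly random target it succeeds with probability at most $2^q/m^{b\lfloor k/2\rfloor}$. Averaging over the algorithm's coins proves (a).

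**(b)** Let $P$ consist of $s$ blocks of $b$ points and two further points $u,v$. Let $\mathcal A$ be the family of sets consisting of $u$ and one *hidden* point from each block. Let $Q$ contain a new point $q_B$ for each set $B$ such that $B$ or $P\setminus B$ lies in $\mathcal A$. Set $\operatorname{dist}(x,q_B)=1$ for $x\in B$, and set all other distances between distinct points to 2. This is a metric.

Two of these sets cover $P$ only if they are complementary. So the optimal clusterings are exactly $(A,P\setminus A)$ for $A\in\mathcal A$, and there are no boundary points.

Choose $A$ uniformly, and suppose an algorithm uses $q$ label queries. We have $\epsilon n\le s/4$. On success, its smaller output cluster therefore has at most $3s$ points and contains at least $3s/4$ hidden points. Query up to $3s$ points of that cluster. The expected number of hidden points queried is now at least $s/2$.

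On the other hand, the first $\lfloor b/4\rfloor$ distinct queries in a block hit its hidden point with probability at most $1/4$. At most $4(q+3s)/b$ blocks receive more queries than that. Hence
$$s/2\le s/4+4(q+3s)/b,$$
so $q\ge sb/16-3s\ge sb/32$. Two label queries simulate a same-cluster query, so the bound holds for both query types up to a factor of 2. ∎
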